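\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cdeg}{cdeg}
\DeclareMathOperator{\bideg}{bideg}
\DeclareMathOperator{\height}{height}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rmr}{\mathrm{r}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\title[Sharp bounds on the colength of the canonical trace]{Sharp bounds on the colength of the trace of the canonical module in dimension one}
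\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the colength of the trace of the canonical module of a numerical semigroup ring $K[[H]]$ of type $r\ge 2$ is at most $\frac{r^2-r+2}{4(r-1)}(g(H)-n(H))$, and that the constant is optimal for every $r$. We also find the largest possible colength for each value of $g(H)-n(H)$. Both bounds hold for one-dimensional Cohen-Macaulay local rings with a fractional canonical ideal. They give optimal replacements for an inequality proposed by Herzog-Hibi-Stamate.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Let $H\subseteq \mathbb{N}=\{0,1,2,\dots\}$ be a numerical semigroup, and let
\[
R=K[[H]]=K[[t^h : h\in H]]\subseteq K[[t]]
\]
be its semigroup ring over a field $K$. We write $\rmF(H)$ for the Frobenius number of $H$, and put
\[
g(H)=|\mathbb{N}\setminus H| \quad\text{and}\quad n(H)=|\{h\in H : h<\rmF(H)\}|.
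\]
The {\it trace} $\tr_R(\omega_R)$ of the canonical module is the sum of the images of all $R$-linear maps $\omega_R\to R$. Its colength $\ell_R(R/\tr_R(\omega_R))$ and the difference $g(H)-n(H)$ are non-negative integers, each of which vanishes exactly when $R$ is Gorenstein (see \cite{HHS, HHS2}). Herzog, Hibi, and Stamate \cite[Question 2.3]{HHS2} asked whether they are always related by
\begin{equation}\label{HHSineq}
\ell_R(R/\tr_R(\omega_R))\le g(H)-n(H).
\end{equation}
As explained in \cite{GH}, this is the semigroup case of the comparison conjecture of Ghezzi, Goto, Hong, Hutson, and Vasconcelos \cite[Conjecture 3.2]{GGHHV}.

Herzog and Kumashiro proved \eqref{HHSineq} when the Cohen-Macaulay type of $R$ is at most $3$, and found a counterexample of type $5$ (\cite[Theorem 2.4 and Example 2.5]{HKu}). Their paper also bounds the colength by the birational Gorenstein colength; that bound is already sharp and is not considered here. Recently, Sugawara \cite[Section 4]{Su} gave counterexamples to \eqref{HHSineq} of every type $r\ge 5$, and one of type $4$ for which the two sides are $8$ and $7$. It is therefore known in which types \eqref{HHSineq} holds. These results leave open what should replace it in the other types.

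\begin{question}\label{mainquest}
\begin{enumerate}[{\rm (a)}]
\item Given $r\ge 2$, what is the least constant $c$ such that
\[
\ell_R(R/\tr_R(\omega_R))\le c\,(g(H)-n(H))
\]
for all numerical semigroup rings of type $r$?
\item Given $L\ge 2$, what is the largest value of $\ell_R(R/\tr_R(\omega_R))$ among the numerical semigroup rings with $g(H)-n(H)=L$?
\end{enumerate}
\end{question}

We settle both parts. For $r\ge 2$ and $k\ge 1$, put
\begin{gather*}
c(r)=\frac{r^2-r+2}{4(r-1)}=\frac r4+\frac{1}{2(r-1)}=1+\frac{(r-2)(r-3)}{4(r-1)},\\
\beta(2k)=\binom{k+1}{2}+1, \qquad \beta(2k+1)=\binom{k+1}{2}+2.
\end{gather*}
Both $c$ and $\beta$ are non-decreasing functions on the integers $\ge 2$.

\begin{thm}\label{main}
For a numerical semigroup ring $R=K[[H]]$, let $r$ be its Cohen-Macaulay type and let $L=g(H)-n(H)$.
\begin{enumerate}[{\rm (a)}]
\item {\rm (Theorem \ref{thmA} and Corollary \ref{sharp}):}
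\begin{enumerate}[{\rm (i)}]
\item If $r\ge 2$, then $\ell_R(R/\tr_R(\omega_R))\le c(r)L$.
\item For every $r\ge 2$ and every positive multiple $L$ of $2(r-1)$, some $H$ attains equality. If $r\ge 4$, equality is impossible for all other $L$.
\item For $r=4$ and every $L\ge 6$, the largest value of $\ell_R(R/\tr_R(\omega_R))$ is $\lfloor 7L/6\rfloor$.
\end{enumerate}
\item {\rm (Theorem \ref{thmB} and Corollary \ref{sharp}):}
\begin{enumerate}[{\rm (i)}]
\item If $L\ge 2$, then $\ell_R(R/\tr_R(\omega_R))\le \beta(L)$.
\item For every $L\ge 2$, some $H$ attains equality.
\end{enumerate}
In particular, \eqref{HHSineq} is true if $L\le 5$, and it has a counterexample for each $L\ge 6$.
\end{enumerate}
\end{thm}

Since $c(2)=c(3)=1$, part (a) contains the theorem of Herzog and Kumashiro. The next constants are $c(4)=7/6$ and $c(5)=11/8$. We prove the two upper bounds for every one-dimensional Cohen-Macaulay local ring having a canonical module $C$ with $R\subseteq C\subseteq \ol{R}$, where $L$ becomes $\ell_R(C/R)$. This also gives a corrected form of the comparison conjecture in every positive dimension (Corollary \ref{comparison}).

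Following \cite{HKu}, we estimate the colength of $R:C=\Ann_R(C/R)$, an ideal contained in the trace. In \cite{HKu} this is done with Gulliksen's theorem \cite{G} on faithful modules over Artinian rings of type at most $3$. Faithfulness also gives the elementary bound $(r-1)L$ and, for semigroup rings, the bound $\lfloor L^2/4\rfloor+1$ by the Schur-Jacobson theorem on commuting matrices \cite{J}. To reach the optimal bounds, we use the symmetric bilinear form that canonical duality puts on $C/R$, and we average over all orderings of a system of generators.

The upper bounds for Question \ref{mainquest}(a) and (b) are proved in Sections \ref{section2} and \ref{section3}. Section \ref{section4} constructs one family of numerical semigroups which shows that both are attained.

In what follows, $(R,\fkm)$ is a one-dimensional Cohen-Macaulay local ring with a canonical module $\omega_R$, except in Corollary \ref{comparison}. Its total ring of fractions, integral closure, and Cohen-Macaulay type are written $\rmQ(R)$, $\ol{R}$, and $\rmr(R)$. By a {\it fractional ideal} we mean a finitely generated $R$-submodule of $\rmQ(R)$ containing a non-zerodivisor, and colons of fractional ideals are taken in $\rmQ(R)$. We write $\ell_R(*)$ for the length and $\mu_R(*)$ for the minimal number of generators.

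\section{Bound for Question \ref{mainquest}(a)}\label{section2}

In this section and the next, we assume that $R$ has a fractional ideal $C\cong\omega_R$ with $R\subseteq C\subseteq\ol{R}$. We need the following standard facts.

\begin{fact}(\cite{HK}; see also \cite[Section 2]{HKu})\label{basic}
\begin{enumerate}[{\rm (a)}]
\item $C:C=R$, and $\ell_R(J/I)=\ell_R((C:I)/(C:J))$ for all fractional ideals $I\subseteq J$.
\item $\tr_R(\omega_R)=(R:C)C$. In particular, $\tr_R(\omega_R)\supseteq R:C=\Ann_R(C/R)$.
\item If $R=K[[H]]$, one can take for $C$ the monomial fractional ideal whose set of exponents is
\[
\Omega(H)=\{x\in\mathbb{Z} : \rmF(H)-x\notin H\}.
\]
Then $\ell_R(C/R)=|\Omega(H)\setminus H|=g(H)-n(H)$.
\end{enumerate}
\end{fact}

The next definition records the self-duality of $C/R$ in the form that we use.

\begin{defn}
Let $M$ be an $R$-module of finite length with a symmetric $R$-bilinear map $\langle-,-\rangle$ from $M\times M$ to some $R$-module. For a submodule $X$, put $X^\perp=\{y\in M : \langle x,y\rangle=0 \text{ for all } x\in X\}$. We call $M$ a {\it symmetric module} if
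\[
\ell_R(X)+\ell_R(X^\perp)=\ell_R(M)
\]
for all submodules $X$ of $M$.
\end{defn}

In a symmetric module we have $M^\perp=0$, $X^{\perp\perp}=X$, and $(X+Y)^\perp=X^\perp\cap Y^\perp$.

\begin{lem}\label{CR}
$C/R$ is a symmetric module, and $\mu_R(C/R)=\rmr(R)-1$.
\end{lem}

\begin{proof}
For $x,y\in C$, put $\langle x+R,y+R\rangle=xy+C\in \rmQ(R)/C$. This is well defined, symmetric, and bilinear. Let $X=I/R$ with $R\subseteq I\subseteq C$. Then $R=C:C\subseteq C:I\subseteq C$ and $X^\perp=(C:I)/R$. By Fact \ref{basic}(a),
\[
\ell_R(X^\perp)=\ell_R(C/I)=\ell_R(C/R)-\ell_R(X).
\]
Since $\fkm\ol{R}\ne\ol{R}$, we have $1\notin\fkm C$. Hence $\mu_R(C/R)=\mu_R(C)-1=\rmr(R)-1$.
\end{proof}

For submodules $X$ and $Y$ of a symmetric module, put
\[
\rho(X,Y)=\ell_R(X)-\ell_R(X\cap Y^\perp).
\]
This number plays the role of the rank of the form on $X\times Y$.

\begin{lem}\label{rank}
Let $X'\subseteq X$ and $Y'\subseteq Y$ be submodules of a symmetric module $M$.
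\begin{enumerate}[{\rm (a)}]
\item $\rho(X,Y)=\rho(Y,X)$.
\item If $X'\subseteq (Y')^\perp$, then $\rho(X,Y)\ge\rho(X',Y)+\rho(Y',X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): Since $X\cap Y^\perp=(X^\perp+Y)^\perp$, we have
\begin{align*}
\ell_R(X\cap Y^\perp)&=\ell_R(M)-\ell_R(X^\perp)-\ell_R(Y)+\ell_R(Y\cap X^\perp)\\
&=\ell_R(X)-\rho(Y,X).
\end{align*}

(b): The module $X'/(X'\cap Y^\perp)$ embeds into $(X\cap (Y')^\perp)/(X\cap Y^\perp)$. Hence $\rho(X',Y)\le\rho(X,Y)-\rho(X,Y')$, and we apply (a) to the last term.
\end{proof}

\begin{lem}\label{filtration}
Let $M=Rx_1+\dots+Rx_s$ be a symmetric module. Put $I_0=R$ and $I_j=\Ann_R(Rx_1+\dots+Rx_j)$ for $1\le j\le s$. Then
\[
\ell_R(R/\Ann_R M)=\sum_{j=1}^s\ell_R(I_{j-1}x_j)
\quad\text{and}\quad
I_{j-1}x_j\subseteq Rx_j\cap\bigcap_{i<j}(Rx_i)^\perp .
\]
\end{lem}

\begin{proof}
The map $a\mapsto ax_j$ induces $I_{j-1}/I_j\cong I_{j-1}x_j$, and $I_s=\Ann_R M$. This gives the equality. If $a\in I_{j-1}$ and $i<j$, then $\langle ax_j,x_i\rangle=\langle x_j,ax_i\rangle=0$. This gives the inclusion.
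\end{proof}

The following inequality is the core of the paper.

\begin{prop}\label{key}
Let $M\ne 0$ be a symmetric module, $s=\mu_R(M)$, and $L=\ell_R(M)$. Then
\[
\ell_R(R/\Ann_R M)\le\Bigl(\frac{s+1}{4}+\frac{1}{2s}\Bigr)L=c(s+1)L.
\]
If $s\ge 3$ and equality holds, then $2s$ divides $L$.
\end{prop}

\begin{proof}
Write $M=W_1+\dots+W_s$ with $W_i$ cyclic. For a permutation $\sigma$ of $\{1,\dots,s\}$ and $1\le j\le s$, put
\[
d_j(\sigma)=\ell_R\Bigl(W_{\sigma(j)}\cap\bigcap_{i<j}W_{\sigma(i)}^\perp\Bigr),
\]
and let $d_j$ be the average of $d_j(\sigma)$ over all $\sigma$. Lemma \ref{filtration} gives
\begin{equation}\label{eachsigma}
\ell_R(R/\Ann_R M)\le d_1(\sigma)+\dots+d_s(\sigma)\quad\text{for every $\sigma$.}
\end{equation}
If $s\le 2$, the right-hand side is at most $\ell_R(W_{\sigma(1)})+\ell_R(W_{\sigma(1)}^\perp)=L$, and we are done. From now on, let $s\ge 3$.

\begin{claim}\label{convex}
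$d_2+d_3+\dots+d_s\le\frac{s-1}{2}(d_2+d_s)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{convex}]
Let $1\le j\le s-2$. For each $\sigma$, consider
\[
X=W_{\sigma(s)}\cap\bigcap_{i<j}W_{\sigma(i)}^\perp,\qquad X'=X\cap W_{\sigma(j)}^\perp,\qquad X''=X\cap W_{\sigma(j+1)}^\perp .
\]
Since $X'+X''\subseteq X$, we have $\ell_R(X')+\ell_R(X'')\le\ell_R(X)+\ell_R(X'\cap X'')$. Averaging over $\sigma$ gives $2d_{j+1}\le d_j+d_{j+2}$. Thus the sequence $(d_j)$ is convex, so $d_j+d_{s+2-j}\le d_2+d_s$ for $2\le j\le s$. The claim is the sum of these inequalities.
\end{proof}

It remains to compare $d_1$, $d_2$, and $d_s$ with $L$. Put
\[
V_i=W_i\cap\bigcap_{j\ne i}W_j^\perp\quad\text{and}\quad V=V_1+\dots+V_s.
\]
The modules $V_i$ are pairwise orthogonal, and $V_j\cap W_j^\perp\subseteq M^\perp=0$. If $v=v_1+\dots+v_s$ with $v_i\in V_i$, then
\begin{equation}\label{component}
\langle v,w\rangle=\langle v_j,w\rangle\quad\text{for all $w\in W_j$.}
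\end{equation}
Hence $v\in W_j^\perp$ if and only if $v_j=0$. It follows that $V=V_1\oplus\dots\oplus V_s$, and that the projection $\pi_j\colon V\to V_j$ satisfies
\begin{equation}\label{kernel}
\Ker\pi_j=V\cap W_j^\perp .
\end{equation}
Put $Z_i=V\cap W_i$, and put $P_{ij}=\pi_j(Z_i)\subseteq V_j$ for $i\ne j$. Then
\begin{equation}\label{radical}
P_{ij}\subseteq V^\perp .
\end{equation}
Indeed, let $z\in Z_i$. The element $\pi_j(z)$ is orthogonal to $V_k$ for $k\ne j$. For $w\in V_j$, we have $\langle\pi_j(z),w\rangle=\langle z,w\rangle=0$ by \eqref{component}, because $z\in W_i$ and $V_j\subseteq W_i^\perp$.

Let $q_j=\ell_R(V_j)$ and let $q$ be the average of $q_1,\dots,q_s$. Let $p$ be the average of $\ell_R(P_{ij})$ over all ordered pairs $(i,j)$ with $i\ne j$. Then
\[
d_s=q,\qquad \ell_R(V)=sq,\qquad p\le q.
\]

\begin{claim}\label{three}
The following inequalities hold.
\begin{enumerate}[{\rm (i)}]
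\item $d_1-d_2\ge 2p$.
\item $d_1+d_2\le L-(s-2)(q-p)$.
\item $s(q+p)\le L$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{three}]
(i): Let $i\ne j$, $z\in Z_i$, and $z'\in Z_j$. We have $\langle z,z'\rangle=\sum_k\langle\pi_k(z),\pi_k(z')\rangle$. Every $k$ differs from $i$ or from $j$, so every summand is zero by \eqref{radical}. Thus $Z_i\subseteq Z_j^\perp$. By Lemma \ref{rank}(b) and \eqref{kernel},
\[
\rho(W_i,W_j)\ge\rho(Z_i,W_j)+\rho(Z_j,W_i)=\ell_R(P_{ij})+\ell_R(P_{ji}).
\]
The averages of the two sides over $(i,j)$ are $d_1-d_2$ and $2p$.

(ii): Let $i\ne j$. By \eqref{kernel}, the module $\Ker\pi_j/(W_i\cap\Ker\pi_j)$ embeds into $W_j^\perp/(W_i\cap W_j^\perp)$. Moreover,
\[
\Ker\pi_j=V_i\oplus\bigoplus_{k\ne i,j}V_k\quad\text{and}\quad W_i\cap\Ker\pi_j\subseteq V_i\oplus\bigoplus_{k\ne i,j}P_{ik}.
\]
Therefore
\[
L-\ell_R(W_j)-\ell_R(W_i\cap W_j^\perp)\ge\sum_{k\ne i,j}\bigl(q_k-\ell_R(P_{ik})\bigr).
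\]
Averaging over $(i,j)$ gives $L-d_1-d_2\ge(s-2)(q-p)$.

(iii): For each $j$, let $P_j$ be a module of largest length among the $P_{ij}$ with $i\ne j$. The sum $P_1+\dots+P_s$ is direct, and it lies in $V^\perp$ by \eqref{radical}. Hence $sp\le\sum_j\ell_R(P_j)\le\ell_R(V^\perp)=L-sq$.
\end{proof}

We now average \eqref{eachsigma} and apply the two claims. Since $s\ge 3$ and $p\le q$, we get
\begin{align*}
\ell_R(R/\Ann_R M)&\le d_1+\frac{s-1}{2}(d_2+q)\\
&=\frac{s+1}{4}(d_1+d_2)-\frac{s-3}{4}(d_1-d_2)+\frac{s-1}{2}\,q\\
&\le\frac{s+1}{4}\bigl(L-(s-2)(q-p)\bigr)-\frac{s-3}{2}\,p+\frac{s-1}{2}\,q\\
&=\frac{s+1}{4}L+\frac{q+p}{2}-\frac{(s-1)(s-2)}{4}(q-p)\\
&\le\frac{s+1}{4}L+\frac{L}{2s}.
\end{align*}

Suppose that equality holds throughout. Then $p=q$, $L=2sq$, $d_1+d_2=L$, and \eqref{eachsigma} is an equality for every $\sigma$. We must show that $q$ is an integer.

From $p=q$ we get $P_{ij}=V_j$ for all $i\ne j$, so $V\subseteq V^\perp$ by \eqref{radical}. Since $\ell_R(V)=L/2$, this forces $V=V^\perp$. From $d_1+d_2=L$ we get $\ell_R(W_j)+\ell_R(W_i\cap W_j^\perp)=L$, that is, $W_j^\perp\subseteq W_i$, for all $i\ne j$. Given $i$ and $k$, choose $j\notin\{i,k\}$. Then $V_k\subseteq W_j^\perp\subseteq W_i$. Thus $V\subseteq W_i$ and $W_i^\perp\subseteq V^\perp=V$. By \eqref{kernel}, $W_i^\perp=\bigoplus_{k\ne i}V_k$. Consequently,
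\[
d_1(\sigma)=\frac L2+q_{\sigma(1)}\quad\text{and}\quad d_j(\sigma)=\sum_{k=j}^s q_{\sigma(k)}\quad\text{for $j\ge 2$,}
\]
and so
\[
\ell_R(R/\Ann_R M)=\frac L2+q_{\sigma(1)}+\sum_{k=2}^s(k-1)q_{\sigma(k)}
\]
for every $\sigma$. Exchanging $\sigma(2)$ and $\sigma(3)$ shows that $q_{\sigma(2)}=q_{\sigma(3)}$. As $\sigma$ is arbitrary, $q=q_1=\dots=q_s$ is an integer.
\end{proof}

\begin{thm}\label{thmA}
If $r=\rmr(R)\ge 2$, then
\[
\ell_R(R/\tr_R(\omega_R))\le\ell_R(R/(R:C))\le\frac{r^2-r+2}{4(r-1)}\,\ell_R(C/R).
\]
If $r\ge 4$ and $2(r-1)$ does not divide $\ell_R(C/R)$, then the second inequality is strict.
\end{thm}

\begin{proof}
The first inequality follows from Fact \ref{basic}(b). By Lemma \ref{CR}, the other assertions are Proposition \ref{key} for $M=C/R$ and $s=r-1$.
\end{proof}

We close this section with the consequence in higher dimension. Let $R$ be a Cohen-Macaulay local ring of positive dimension with a canonical ideal $\mathcal{C}$. If $\dim R=1$, its {\it canonical degree} and {\it bi-canonical degree} are given by
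\[
\cdeg(R)=\mathrm{e}_0(\mathcal{C})-\ell_R(R/\mathcal{C})\quad\text{and}\quad\bideg(R)=\ell_R(R/\tr_R(\omega_R)),
\]
where $\mathrm{e}_0(\mathcal{C})$ is the Hilbert-Samuel multiplicity. In general,
\begin{align*}
\cdeg(R)&=\sum_{\height\fkp=1}\cdeg(R_\fkp)\deg(R/\fkp),\\
\bideg(R)&=\sum_{\height\fkp=1}\bideg(R_\fkp)\deg(R/\fkp),
\end{align*}
where $\deg(R/\fkp)$ is the multiplicity of $R/\fkp$ (\cite[Proposition 2.3, Theorems 3.2 and 5.1]{BGHHV}). The comparison conjecture predicted that $\bideg(R)\le\cdeg(R)$.

\begin{cor}\label{comparison}
Let $R$ be a Cohen-Macaulay local ring of positive dimension and of type $r\ge 2$ with a canonical ideal $\mathcal{C}$. Then $\bideg(R)\le c(r)\cdeg(R)$.
\end{cor}

\begin{proof}
For a prime $\fkp$ of height one we have $\rmr(R_\fkp)\le r$, and both degrees of $R_\fkp$ vanish if $R_\fkp$ is Gorenstein. Since $c$ is non-decreasing, we may assume that $\dim R=1$. Passing to $R[X]_{\fkm R[X]}$ changes neither the degrees nor the type, so we may also assume that $\mathcal{C}$ has a principal reduction $(a)$. Then $C=a^{-1}\mathcal{C}$ satisfies $R\subseteq C\subseteq\ol{R}$ and $\ell_R(C/R)=\ell_R(\mathcal{C}/(a))=\cdeg(R)$. Now Theorem \ref{thmA} applies.
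\end{proof}

\section{Bound for Question \ref{mainquest}(b)}\label{section3}

The type of $R$ can be as large as $\ell_R(C/R)+1$. To get the optimal bound in terms of $\ell_R(C/R)$ alone, we first discard the simple direct summands of $C/R$. For a symmetric module $M$, the equality $M^\perp=0$ gives
\begin{equation}\label{socle}
\Soc M=(\fkm M)^\perp,\qquad (\Soc M)^\perp=\fkm M,\qquad \ell_R(\Soc M)=\mu_R(M).
\end{equation}

\begin{lem}\label{split}
Every symmetric module $M$ has a decomposition $M=U\oplus N$ such that $\fkm U=0$ and $N$ is a symmetric module with $\Soc N\subseteq\fkm N$.
\end{lem}

\begin{proof}
Choose $U$ with $\Soc M=U\oplus(\Soc M\cap\fkm M)$, and put $N=U^\perp$. An element of $\Soc N$ is orthogonal to $U$ and to $\fkm M$, hence to $\Soc M$. Thus $\Soc N\subseteq\fkm M$ by \eqref{socle}. In particular, $U\cap N\subseteq U\cap\fkm M=0$. Comparing lengths, we get $M=U\oplus N$, and so $\Soc N\subseteq\fkm M=\fkm N$. For a submodule $X$ of $N$, we have $X^\perp=U\oplus(X^\perp\cap N)$. Hence $\ell_R(X)+\ell_R(X^\perp\cap N)=\ell_R(N)$, so the restricted form makes $N$ a symmetric module.
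\end{proof}

\begin{thm}\label{thmB}
If $L=\ell_R(C/R)\ge 2$, then
\[
\ell_R(R/\tr_R(\omega_R))\le\ell_R(R/(R:C))\le\beta(L).
\]
\end{thm}

\begin{proof}
By Fact \ref{basic}(b) and Lemma \ref{CR}, it suffices to show that $\ell_R(R/\Ann_R M)\le\beta(L)$ for every symmetric module $M$ of length $L\ge 2$. Write $M=U\oplus N$ as in Lemma \ref{split}. If $N=0$, then $\ell_R(R/\Ann_R M)=1$. Otherwise $\Ann_R M=\Ann_R N$ and $2\le\ell_R(N)\le L$. Since $\beta$ is non-decreasing, we may replace $M$ by $N$ and assume that $\Soc M\subseteq\fkm M$.

Put $s=\mu_R(M)$ and $k=\lfloor L/2\rfloor$. By \eqref{socle}, $s\le\ell_R(\fkm M)=L-s$, so $s\le k$. If $L=2k$, then Proposition \ref{key} gives
\[
\ell_R(R/\Ann_R M)\le 2k\cdot c(k+1)=\binom{k+1}{2}+1=\beta(L).
\]
If $L=2k+1$ and $s\le k-1$, then $k\ge 2$, and the same proposition gives
\[
\ell_R(R/\Ann_R M)\le(2k+1)c(k)=\beta(L)-\Bigl(\frac k4+1-\frac{3}{2(k-1)}\Bigr)\le\beta(L).
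\]

The remaining case is $L=2k+1$ and $s=k$, in which $\ell_R(\fkm M/\Soc M)=1$. We can number the minimal generators $x_1,\dots,x_k$ of $M$ so that $\fkm x_1\not\subseteq\Soc M$. Then $\fkm M=\fkm x_1+\Soc M$. Let $I_j$ be as in Lemma \ref{filtration}. The proper ideal $I_1$ annihilates both $\fkm x_1$ and $\Soc M$, so $I_1M\subseteq\Soc M=(\fkm M)^\perp$. For $j\ge 2$, it follows that
\[
I_{j-1}x_j\subseteq(\fkm M+Rx_1+\dots+Rx_{j-1})^\perp ,
\]
and the module on the right has length $k-j+1$. Also, $\ell_R(Rx_1)\le 1+\ell_R(\fkm M)=k+2$. By Lemma \ref{filtration},
\[
\ell_R(R/\Ann_R M)\le k+2+\sum_{j=2}^k(k-j+1)=\binom{k+1}{2}+2=\beta(L).\qedhere
\]
\end{proof}

\begin{cor}\label{five}
If $\ell_R(C/R)\le 5$, then $\ell_R(R/\tr_R(\omega_R))\le\ell_R(C/R)$, whatever the type of $R$ is.
\end{cor}

\begin{proof}
We have $\beta(L)=L$ for $2\le L\le 5$. If $\ell_R(C/R)\le 1$, then $C/R\cong R/(R:C)$, and Fact \ref{basic}(b) applies.
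\end{proof}

\section{The invariants in a family of numerical semigroup rings}\label{section4}

We now show that Theorems \ref{thmA} and \ref{thmB} are sharp. The first step produces a numerical semigroup whose invariants are determined by the decompositions of one element in an auxiliary monoid. The enlargement of $T$ to $T'$ in the proof is the familiar device for embedding a numerical semigroup in an irreducible one (cf.\ \cite{RG}); here it is applied to a monoid that contains $F$.

\begin{lem}\label{realize}
Let $T$ be a submonoid of $\mathbb{N}$, and let $0\ne F\in T$ be such that $F$ is odd or $F/2\in T$. Put $\Delta=\{x\in T : F-x\in T\}$. Let $\delta\colon\Delta\to\{0,1,2\}$ be a map, and put $\Delta_i=\delta^{-1}(i)$. Assume that
\begin{enumerate}[{\rm (i)}]
\item $\delta(F)=2$, and $\delta(x+y)=\delta(x)+\delta(y)$ whenever $x,y,x+y\in\Delta$;
\item $\Delta_2\subseteq\Delta_1+\Delta_1$.
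\end{enumerate}
Then there is a numerical semigroup $H$ such that $R=K[[H]]$ satisfies
\begin{gather*}
\ell_R(R/\tr_R(\omega_R))=|\Delta_0|,\qquad g(H)-n(H)=|\Delta_1|,\\
\rmr(R)=1+\bigl|\Delta_1\setminus\bigl(\Delta_1+(\Delta_0\setminus\{0\})\bigr)\bigr|.
\end{gather*}
\end{lem}

\begin{proof}
Put $E=\{x\in\mathbb{Z} : x>F/2,\ F-x\notin T\}$ and $T'=T\cup E$. The set $E$ contains all integers greater than $F$, so $E+E\subseteq E$. Also $E+T\subseteq E$. Hence $T'$ is a numerical semigroup.

For every $x\in\mathbb{Z}$, at least one of $x$ and $F-x$ lies in $T'$. This follows from the definition of $E$ if $x\ne F/2$, and from the hypothesis on $F$ if $x=F/2$. Since $x\in E$ implies $F-x\notin T'$, both lie in $T'$ exactly when $x\in\Delta$. Therefore
\[
I:=T'\setminus\Delta=\{x\in\mathbb{Z} : F-x\notin T'\},
\]
and the second description shows that $I+T'\subseteq I$.

Put $H=I\cup\Delta_0$. By (i), $0\in\Delta_0$, and a sum of two elements of $\Delta_0$ lies in $I$ or in $\Delta_0$. The set $H$ contains all integers greater than $F$, but not $F$. Thus $H$ is a numerical semigroup with $\rmF(H)=F$. The involution $x\mapsto F-x$ exchanges $I$ with $\mathbb{Z}\setminus T'$, and $\Delta_i$ with $\Delta_{2-i}$. Hence
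\[
\Omega(H)=I\cup\Delta_0\cup\Delta_1,
\]
and $g(H)-n(H)=|\Delta_1|$ by Fact \ref{basic}(c).

The set of exponents of $R:C$ is $\{x\in H : x+\Omega(H)\subseteq H\}$. It contains $I$. It does not meet $\Delta_0$: if $x\in\Delta_0$, then (ii) gives $F-x=y+z$ with $y,z\in\Delta_1$, and $x+y=F-z\in\Delta_1$ is not in $H$. So this set equals $I$, and the set of exponents of $\tr_R(\omega_R)=(R:C)C$ is $I+\Omega(H)=I$. Thus $\ell_R(R/\tr_R(\omega_R))=|\Delta_0|$.

Finally, $\rmr(R)=\mu_R(C)$ is the number of elements of $\Omega(H)$ outside $\Omega(H)+(H\setminus\{0\})$. The only such element of $H$ is $0$. Suppose that $x\in\Delta_1$ and $x=y+h$ with $y\in\Omega(H)$ and $0\ne h\in H$. Since $x\notin I$, neither $y$ nor $h$ lies in $I$. Hence $h\in\Delta_0$, and $y\in\Delta_1$ by (i). The formula for $\rmr(R)$ follows.
\end{proof}

\begin{prop}\label{family}
For all integers $r\ge 2$, $m\ge 1$, and $u\ge 0$, there is a numerical semigroup $H$ such that $R=K[[H]]$ has type $r$,
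\[
g(H)-n(H)=2(r-1)m+u,\quad\text{and}\quad\ell_R(R/\tr_R(\omega_R))=\Bigl(\binom r2+1\Bigr)m+u.
\]
\end{prop}

\begin{proof}
We construct the data of Lemma \ref{realize} in a free abelian group, and then transfer them to $\mathbb{Z}$. Put $s=r-1$, and let $G$ be the free abelian group with basis $a_1,\dots,a_s,y,z$. Put
\[
f=2a_1+(u+1)z\quad\text{and}\quad b_{ij}=f-a_i-a_j-(m-1)y\quad(1\le i\le j\le s).
\]
Let $\Gamma\subseteq G$ be the monoid generated by $y$, $z$, all $a_i$, and all $b_{ij}$. The coefficient of $z$ is $u+1$ in $f$ and in each $b_{ij}$. So an expression of $f$ as a sum of these generators involves either no $b_{ij}$, or exactly one $b_{ij}$ and no $z$. By linear independence, the only expressions are
\begin{equation}\label{expressions}
f=2a_1+(u+1)z\quad\text{and}\quad f=a_i+a_j+(m-1)y+b_{ij}\quad(i\le j).
\end{equation}
Hence $D=\{x\in\Gamma : f-x\in\Gamma\}$ is the set of subsums of the expressions \eqref{expressions}.

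Grade $G$ by $\deg a_i=1$ and $\deg y=\deg z=0$. Then $\deg f=2$ and $\deg b_{ij}=0$. Thus $D=D_0\cup D_1\cup D_2$, where $D_i$ consists of the elements of degree $i$. Using $(u+1)z=b_{11}+(m-1)y$, we find
\begin{align*}
D_0&=\{\alpha y\}\cup\{b_{ij}+\alpha y\}\cup\{\nu z\},\\
D_1&=\{a_i+\alpha y\}\cup\{f-a_i-\alpha y\}\cup\{a_1+\nu z\},
\end{align*}
where $0\le\alpha\le m-1$, $1\le\nu\le u$, and $i,j$ run over all admissible indices. In each line the three sets are distinguished by the coefficient of $z$, and within each set different parameters give different elements. Hence
\begin{equation}\label{count}
|D_0|=\Bigl(\binom{s+1}{2}+1\Bigr)m+u\quad\text{and}\quad|D_1|=2sm+u.
\end{equation}

Let $\lambda\colon G\to\mathbb{Z}$ be the homomorphism with $\lambda(a_i)=\lambda(y)=1$ and $\lambda(z)=m$. Since $\lambda(b_{ij})=um+1$, it is positive on $\Gamma\setminus\{0\}$. In particular, no $a_i$ is a sum of two nonzero elements of $\Gamma$. On the other hand, a subsum of \eqref{expressions} of degree $1$ is some $a_i$ plus a subsum of degree $0$, and a subsum of degree $2$ splits into two subsums of degree $1$. Therefore
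\begin{equation}\label{generators}
D_1\setminus\bigl(D_1+(D_0\setminus\{0\})\bigr)=\{a_1,\dots,a_s\}\quad\text{and}\quad D_2\subseteq D_1+D_1.
\end{equation}

\begin{claim}\label{transfer}
There is a homomorphism $\varphi\colon G\to\mathbb{Z}$ which is positive on $\Gamma\setminus\{0\}$, takes an odd value at $z$, and has the following property: if $x\in D$, $x'\in\Gamma$, and $\varphi(x)=\varphi(x')$, then $x=x'$.
\end{claim}

\begin{proof}[Proof of Claim \ref{transfer}]
The set $X=\{x\in\Gamma : \lambda(x)\le\lambda(f)\}$ is finite and contains $D$. For a sufficiently large integer $B$, the homomorphism $\psi\colon G\to\mathbb{Z}$ with $\psi(z)=1$, $\psi(y)=B$, and $\psi(a_i)=B^{i+1}$ is injective on $X$. Let $\kappa$ be the largest value of $|\psi|$ on the generators of $\Gamma$, so that $|\psi(x)|\le\kappa\lambda(x)$ for all $x\in\Gamma$. Choose an even integer $N>\kappa(2\lambda(f)+1)$, and put $\varphi=N\lambda+\psi$. Then $\varphi$ is positive on $\Gamma\setminus\{0\}$, and $\varphi(z)=Nm+1$ is odd. If $x\in X$, $x'\in\Gamma$, and $\lambda(x')>\lambda(x)$, then
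\[
\varphi(x')\ge(N-\kappa)(\lambda(x)+1)>(N+\kappa)\lambda(x)\ge\varphi(x).
\]
Now let $\varphi(x)=\varphi(x')$ with $x\in D$ and $x'\in\Gamma$. By the above, $\lambda(x')\le\lambda(x)$, so $x'\in X$. Exchanging the roles of $x$ and $x'$ gives $\lambda(x)=\lambda(x')$. Hence $\psi(x)=\psi(x')$ and $x=x'$.
\end{proof}

Put $T=\varphi(\Gamma)$ and $F=\varphi(f)$. If $u$ is even, then $F$ is odd. If $u$ is odd, then $F/2=\varphi(a_1+\frac{u+1}{2}z)\in T$. By Claim \ref{transfer}, for $x\in D$ and $x',x''\in\Gamma$, we have
\[
\varphi(x)=\varphi(x')+\varphi(x'')\quad\text{if and only if}\quad x=x'+x''.
\]
The case $x=f$ shows that $\varphi(D)=\Delta:=\{x\in T : F-x\in T\}$. Thus $\varphi$ restricts to a bijection $D\to\Delta$ which preserves and reflects all relations $x=x'+x''$. Define $\delta(\varphi(x))=\deg x$ for $x\in D$. Then condition (i) of Lemma \ref{realize} holds, and condition (ii) holds by \eqref{generators}. That lemma, together with \eqref{count} and \eqref{generators}, gives the required semigroup.
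\end{proof}

The following corollary completes the proof of Theorem \ref{main}.

\begin{cor}\label{sharp}
Consider the numerical semigroup rings $R=K[[H]]$ with a fixed value $L=g(H)-n(H)$.
\begin{enumerate}[{\rm (a)}]
\item If $r\ge 2$ and $L$ is a positive multiple of $2(r-1)$, the maximum of $\ell_R(R/\tr_R(\omega_R))$ over those of type $r$ is $c(r)L$.
\item If $L\ge 6$, the maximum over those of type $4$ is $\lfloor 7L/6\rfloor$.
\item If $L\ge 2$, the maximum over all of them is $\beta(L)$.
\end{enumerate}
\end{cor}

\begin{proof}
The upper bounds follow from Theorems \ref{thmA} and \ref{thmB} and Fact \ref{basic}(c). They are attained by the semigroups of Proposition \ref{family}, with the following parameters. For (a), take $m=L/(2(r-1))$ and $u=0$. For (b), take $r=4$ and write $L=6m+u$ with $0\le u\le 5$. For (c), write $L=2k+u$ with $u\in\{0,1\}$, and take $r=k+1$ and $m=1$.
\end{proof}

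\begin{rem}
\begin{enumerate}[{\rm (a)}]
\item For the rings of Proposition \ref{family}, the left-hand side of \eqref{HHSineq} exceeds the right-hand side by $\binom{r-2}{2}m$. So the excess is unbounded in each fixed type $r\ge 4$. The rings with $u=0$ also show that the constant in Corollary \ref{comparison} is optimal.
\item Sugawara's example of type $4$ is $H=\langle 13,20,21,22,23,24,27,28,31\rangle$, with $g(H)-n(H)=7$ and colength $8$ (\cite[Section 4]{Su}). By Corollary \ref{sharp}(c), this is the largest colength possible for $g(H)-n(H)=7$. The two sets computed there, namely the elements of $H$ outside the trace and the elements of $\Omega(H)\setminus H$, are the specializations of our $D_0$ and $D_1$ for $m=u=1$ at $(a_1,a_2,a_3,z)=(6,8,9,13)$.
\end{enumerate}
\end{rem}

By Theorem \ref{thmA} and Corollary \ref{five}, a counterexample to \eqref{HHSineq} has type at least $4$ and $g(H)-n(H)\ge 6$. In the following example both numbers take their least value.

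\begin{ex}
Let $R=K[[H]]$, where
\begin{align*}
H&=\langle 21,23,24,25,26,27,33,35,36,37,39,43\rangle\\
&=\{0,21,23,24,25,26,27,33,35,36,37,39\}\cup\{x\in\mathbb{N} : x\ge 42,\ x\ne 55\}.
\end{align*}
Then $\rmF(H)=55$, $g(H)=31$, $n(H)=25$, and
\[
\Omega(H)\setminus H=\{14,15,17,38,40,41\}.
\]
Since $38,40,41\in 14+H$, the module $C$ is minimally generated by $1,t^{14},t^{15},t^{17}$, and $\rmr(R)=4$. None of
\[
0+14,\quad 21+17,\quad 23+15,\quad 24+14,\quad 25+15,\quad 26+14,\quad 27+14
\]
lies in $H$, whereas $h+14$, $h+15$, and $h+17$ lie in $H$ for all $h\in H$ with $h\ge 33$. Hence $R:C$ and $(R:C)C$ both have $\{h\in H : h\ge 33\}$ as their set of exponents, and
\[
\ell_R(R/\tr_R(\omega_R))=7=\tfrac76\,(g(H)-n(H))=\beta(6).
\]
\end{ex}

\begin{question}
Let $r\ge 5$, and suppose that $2(r-1)$ does not divide $L$. What is the exact maximum of $\ell_R(R/\tr_R(\omega_R))$ over the numerical semigroup rings of type $r$ with $g(H)-n(H)=L$?
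\end{question}

\end{document}
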